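\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\qed}{\hspace*{\fill}\rule{3mm}{3mm}\par\vspace{.2cm}}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\Pfof}[1]{\noindent{\bf Proof of Theorem \ref{#1}:} }
\newcommand{\Sr}{\mathcal{S}}
\newcommand{\Dirac}{\mathcal{D}}
\newcommand{\Lic}{\mathcal{L}}
\newcommand{\Mp}{\mathcal{M}_{\parallel}}
\newcommand{\gh}{\hat{g}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title{Harmonic Forms and the Stability of Manifolds with Parallel Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

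\begin{abstract}
We give a short proof of the theorem of Dai, Wang and Wei that a metric
on a compact manifold with a parallel spinor on some cover cannot be
deformed to positive scalar curvature. In fact, every $C^1$-close metric
of nonnegative scalar curvature again has a parallel spinor on a cover.
We regard the projection onto the parallel spinor as a closed form, take
its harmonic representative for the nearby metric, and apply the
Lichnerowicz formula to the top eigenvector of this representative. The
argument needs no classification of holonomy groups, no deformation
theory and no positive mass theorem. The local maximality of the Yamabe
invariant, the infinitesimal stability and the rigidity of special
holonomy metrics follow from it.
\end{abstract}

\section{Introduction}

Ricci flat metrics on a compact manifold $M$ are critical for the total
scalar curvature, for the Yamabe invariant, and for Perelman's
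functional \cite{P}
\[
\lambda(g)=\inf_{u\not\equiv 0}
\frac{\int_M(4|du|^2+S_gu^2)\,dV_g}{\int_Mu^2\,dV_g},
\]
where $S_g$ is the scalar curvature. (Our manifolds are connected and
have no boundary, and our metrics are smooth.) The stability problem,
which goes back to Kazdan and Warner \cite{KW}, asks whether such a
metric can be perturbed to one of positive scalar curvature. Let $\Mp$
be the set of metrics on $M$ for which some Riemannian cover is spin and
carries a nonzero parallel spinor. These metrics are Ricci flat.
Motivated by \cite{HHM}, Dai, Wang and Wei \cite{DWW} proved that they
are stable. The purpose of this paper is to give a direct proof of their
theorem, in the following form.

\begin{theo}\label{main}
Let $M$ be compact and $g_0\in\Mp$. Then $g_0$ has a $C^1$ neighborhood
$\mathcal U$ such that $\lambda(g)\le0$ for all $g\in\mathcal U$, with
equality if and only if $g\in\Mp$. In particular, every $g\in\mathcal U$
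with $S_g\ge0$ belongs to $\Mp$, and no metric in $\mathcal U$ has
positive scalar curvature.
\end{theo}

In \cite{DWW} a neighborhood free of positive scalar curvature is found
when $(M,g_0)$ is simply connected and irreducible. The proof shows that
the second variation is semi-definite, and then that its null directions
are tangent to a smooth moduli space. The second step goes through the
list of holonomy groups and uses Yau's solution of the Calabi
conjecture, the Bogomolov--Tian--Todorov theorem and Joyce's deformation
theory. For general $g_0\in\Mp$, paths of positive scalar curvature
issuing from $g_0$ are excluded there by Dai's positive mass theorem
\cite{D}.

A neighborhood in the general case was obtained later along the first
route. Ammann, Kr\"oncke, Weiss and Witt \cite{AKWW}, building on Goto
\cite{Go} and Nordstr\"om \cite{N}, proved that the infinitesimal Ricci
flat deformations of any $g_0\in\Mp$ are integrable and that Ricci flat
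deformations preserve the holonomy. Haslhofer \cite[Theorem A]{Ha}
showed that infinitesimal stability and integrability make $g_0$ a local
maximum of $\lambda$, using Ebin's slice theorem and a bound on the
third variation. The recent survey \cite[Section 2]{K} describes this
approach. For results on paths of metrics see also \cite{SW} and
\cite[Theorem 4.22]{AGK}.

Our proof avoids both the second variation and the moduli space. It uses
the Hodge theorem, one linear elliptic estimate and the Lichnerowicz
formula. The Cheeger--Gromoll theorem enters only to replace an infinite
cover by a finite one. The idea is that a harmonic spinor may disappear
when the metric is perturbed, whereas a harmonic form cannot. So we
perturb the form $\sigma\otimes\sigma^*$ associated to the parallel
spinor $\sigma$, and recover a spinor from it by linear algebra at each
point. This spinor $\psi$ need not be harmonic, but $|\Dirac\psi|$ is at
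most a small multiple of $|\nabla\psi|$. That is enough for
Lichnerowicz's argument \cite{L2}.

The other theorems stated in the introduction of \cite{DWW} are
consequences. The first concerns the Yamabe invariant $\mu(g)$ of the
conformal class of $g$.

\begin{theo}\label{yamabe}
Let $M$ be compact of dimension $n\ge3$ and $g_0\in\Mp$. Then
$\mu(g)\le0=\mu(g_0)$ for all $g$ in a $C^2$ neighborhood of $g_0$, with
equality if and only if $g$ is conformal to a metric in $\Mp$.
\end{theo}

The second is the infinitesimal stability, with which the earlier proofs
begin. It already has a short proof by a Bochner formula
\cite{Wa2,DWW}. Here it is a limiting case of the nonlinear inequality.

\begin{theo}\label{linear}
Let $M$ be compact and $g_0\in\Mp$. Then the Lichnerowicz Laplacian
$\Lic=\nabla^*\nabla-2\mathring R$ of $g_0$ is nonnegative on symmetric
$2$-tensors.
\end{theo}

The third says, in particular, that a Calabi--Yau metric remains
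Calabi--Yau under scalar flat deformations. Holonomy groups are
understood up to conjugacy in $O(n)$.

\begin{theo}\label{rigid}
Let $G\subset SO(n)$ be one of $SU(m)$, $Sp(m)$, $G_2$, $Spin(7)$, with
$n=2m\ge4$, $4m$, $7$, $8$ respectively. Let $g_t$, $t\in[0,1]$, be a
path of metrics with $S_{g_t}\ge0$ on a compact $n$-manifold, continuous
in the $C^1$ topology. If $\Hol(g_0)\subset G$, then
$\Hol(g_t)\subset G$ for all $t$. If $\Hol(g_0)=G$, then $\Hol(g_t)=G$
for all $t$.
\end{theo}

The contribution of this paper is the proof; we claim no novelty for the
statements. Several ingredients have precedents. The correspondence
between forms and endomorphisms of spinors is classical \cite{LM}, and
Wang \cite{Wa1} used it to relate parallel spinors to parallel forms.
Bryant \cite{Br} showed that a closed $G_2$-structure has nonpositive
scalar curvature, an earlier case in which a closed form built from a
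spinor controls the sign of $S$. In four dimensional Einstein geometry,
Wu \cite{Wu} and LeBrun \cite{Le} use a simple top eigenvalue of the
harmonic tensor $W^+$ to produce a parallel form for a conformal metric.
Our use of the top eigenvector is in the same spirit.

The plan of the paper is the following. Section 2 contains the main
argument, for spin manifolds whose dimension is a multiple of eight. In
Section 3 we reduce Theorem \ref{main} to that case and deduce Theorem
\ref{yamabe}. Theorems \ref{linear} and \ref{rigid} are proved in
Sections 4 and 5, and we end with some remarks.

\section{The basic inequality}

In this section $X$ is a compact spin manifold whose dimension $N$ is a
positive multiple of $8$. We first recall some standard facts from
\cite[Chapters I and II]{LM}. The real Clifford algebra of
$\mathbb R^N$ is the full matrix algebra $\End(\Sigma)$ of a Euclidean
space $\Sigma$, on which unit vectors act as skew-symmetric isometries.
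Given a metric $g$, let $\Sr$ be the associated \emph{real} spinor
bundle and $\Dirac=\sum e_i\cdot\nabla_i$ its Dirac operator, where
$\{e_i\}$ is a local orthonormal frame. Clifford multiplication is then
a parallel isomorphism
\[
c_g:\ \Lambda^*T^*X\longrightarrow\End(\Sr),\qquad
e^{i_1}\wedge\dots\wedge e^{i_p}\longmapsto e_{i_1}\cdots e_{i_p}
\quad(i_1<\dots<i_p).
\]
Forms of degree $p\equiv0,3\pmod4$ act symmetrically and the others act
skew-symmetrically. We have
$e_i\cdot c_g(\omega)=c_g(e^i\wedge\omega-e_i\lrcorner\,\omega)$, and
hence
\begin{equation}\label{hodge}
\sum_ie_i\cdot\nabla_i\,c_g(\omega)=c_g\big((d+\delta_g)\omega\big).
\end{equation}
Here and below forms may have mixed degree. Finally, every spinor field
$\psi$ satisfies the Lichnerowicz formula
\begin{equation}\label{lich}
\int_X|\Dirac\psi|^2\,dV_g
=\int_X\Big(|\nabla\psi|^2+\frac14S_g|\psi|^2\Big)dV_g .
\end{equation}

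The next lemma is the main step.

\begin{lem}\label{key}
Let $\omega$ be a harmonic form on $(X,g)$ and $A=c_g(\omega)$. Suppose
that there are a smooth unit spinor field $\tau$, a function $f$ and a
constant $\e$ such that
\[
A\tau=f\tau,\qquad |A\xi|\le\e|\xi|\quad\text{for all }\xi\perp\tau .
\]
Then
\[
\int_X\big(4|df|^2+S_gf^2\big)dV_g
\le-4\int_X(f^2-N\e^2)|\nabla\tau|^2\,dV_g .
\]
\end{lem}

\Pf Put $\psi=A\tau=f\tau$. By (\ref{hodge}) we have
$\sum e_i\cdot\nabla_iA=0$, so
\[
\Dirac\psi=\sum_ie_i\cdot A(\nabla_i\tau).
\]
Since $\tau$ is a unit section of a real bundle, $\nabla_i\tau\perp\tau$.
Therefore
\[
|\Dirac\psi|^2\le\Big(\e\sum_i|\nabla_i\tau|\Big)^2\le N\e^2|\nabla\tau|^2,
\qquad
|\nabla\psi|^2=|df|^2+f^2|\nabla\tau|^2 .
\]
Now substitute these in (\ref{lich}). \qed

To apply the lemma we need the familiar fact that harmonic
representatives depend continuously on the metric.

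\begin{lem}\label{cont}
Let $\omega_0$ be a $g_0$-harmonic form on $X$, and let $\omega_g$ be the
$g$-harmonic form in its de Rham class. Then $\omega_g\to\omega_0$
uniformly as $g\to g_0$ in $C^1$.
\end{lem}

\Pf Fix $p>N$ and take all norms with respect to $g_0$. The form
$\eta=\omega_g-\omega_0$ is exact, hence orthogonal to the kernel of
$d+\delta_{g_0}$, and
\[
(d+\delta_{g_0})\eta=(\delta_{g_0}-\delta_g)(\omega_0+\eta).
\]
The coefficients of the first order operator $\delta_{g_0}-\delta_g$ are
$O(\|g-g_0\|_{C^1})$. The elliptic estimate for the fixed operator
$d+\delta_{g_0}$ thus gives
\[
\|\eta\|_{W^{1,p}}\le
C\|g-g_0\|_{C^1}\big(\|\omega_0\|_{W^{1,p}}+\|\eta\|_{W^{1,p}}\big).
\]
For $g$ near $g_0$ the last term can be absorbed on the left. So
$\eta\to0$ in $W^{1,p}$, which embeds in $C^0$. \qed

We compare spinors of different metrics in the usual way \cite{BG}. Let
$b_g$ be the positive $g_0$-symmetric endomorphism of $TX$ with
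$g(b_gv,b_gw)=g_0(v,w)$. It identifies the orthonormal frames of $g_0$
with those of $g$. The two metrics then share the same Euclidean bundle
$\Sr$, and $c_g(\omega)=c_{g_0}(b_g^*\omega)$. We will not need to
compare their connections.

\begin{prop}\label{basic}
Let $\sigma$ be a real parallel unit spinor on $(X,g_0)$. For every $g$
in a $C^1$ neighborhood of $g_0$ there are a smooth function $f_g>0$ and
a smooth unit spinor field $\tau_g$ such that, with respect to $g$,
\begin{equation}\label{ineq}
\int_X\big(4|df_g|^2+S_gf_g^2\big)dV_g
\le-2\int_X|\nabla\tau_g|^2\,dV_g .
\end{equation}
In particular, $\tau_g$ is $g$-parallel if $S_g\ge0$. Moreover,
$f_g\to1$ and $\tau_g\to\sigma$ uniformly as $g\to g_0$ in $C^1$.
\end{prop}

\Pf The projection $P=\lp\,\cdot\,,\sigma\rp\sigma$ is parallel and
symmetric. Hence $P=c_{g_0}(\omega_0)$ for a parallel form $\omega_0$
whose components have degrees $\equiv0,3\pmod 4$. The same is true of
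the degrees of its $g$-harmonic representative $\omega_g$, so
$A=c_g(\omega_g)$ is symmetric. By Lemma \ref{cont}, in the operator
norm,
\[
\e:=\sup_X\|A-P\|=\sup_X\|c_{g_0}(b_g^*\omega_g-\omega_0)\|\to0
\quad\text{as }g\to g_0\text{ in }C^1 .
\]
Take $g$ so close to $g_0$ that $\e\le1/N$. By the min-max principle, at
each point the top eigenvalue $f$ of $A$ satisfies $|f-1|\le\e$, and all
other eigenvalues lie in $[-\e,\e]$. Thus $f$ is simple, and $f$ and its
eigenline are smooth. A unit vector $\tau$ in this line satisfies
\[
\big|f\tau-\lp\tau,\sigma\rp\sigma\big|=|(A-P)\tau|\le\e<f .
\]
So $\lp\tau,\sigma\rp\ne0$, and the choice $\lp\tau,\sigma\rp>0$ defines
$\tau$ smoothly on all of $X$. The same inequality shows that
$\tau\to\sigma$ uniformly as $\e\to0$. Lemma \ref{key} applies to
$f_g=f$ and $\tau_g=\tau$, and gives (\ref{ineq}) because
$f^2-N\e^2\ge1-3/N>1/2$. \qed

\section{The local stability theorem}

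It remains to remove the assumptions on the dimension and the spin
structure. This is done by the holonomy principle (cf.\ \cite{Wa1}). We
write $\Sigma_n$ for the complex spin representation of $Spin(n)$.

\begin{lem}\label{hol}
Let $(M,g)$ be a Riemannian $n$-manifold.
\begin{enumerate}
\item $g\in\Mp$ if and only if the holonomy algebra
$\mathfrak{hol}(g)\subset\mathfrak{so}(n)$ annihilates a nonzero vector
of $\Sigma_n$.
\item If this holds and $\Hol(g)$ is connected, then $M$ itself has a
spin structure with a nonzero parallel spinor.
\item The condition in (1) holds for $(M,g)$ if and only if it holds for
a given Riemannian cover, or for the product of $M$ with a flat torus.
\end{enumerate}
\end{lem}

\Pf Coverings do not change the holonomy algebra, and this algebra
annihilates the value of a parallel spinor. Conversely, suppose that it
annihilates $v\neq0$. The connected subgroup $H\subset Spin(n)$ with Lie
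algebra $\mathfrak{hol}(g)$ fixes $v$. So $-1\notin H$, and $H$ projects
isomorphically onto the restricted holonomy group. If $\Hol(g)$ is
connected, the holonomy bundle extends along
$\Hol(g)\cong H\subset Spin(n)$ to a spin structure, for which $v$
defines a parallel spinor. This proves (2), and proves (1) when applied
to the universal cover. For (3), note that a flat factor does not change
the holonomy algebra, and that $\Sigma_{n+k}$ restricts to
$\mathfrak{so}(n)$ as a sum of copies of $\Sigma_n$. \qed

\Pfof{main} By the structure theorem of Cheeger--Gromoll and
Fischer--Wolf \cite{CG,FW}, a compact Ricci flat manifold has a finite
Riemannian cover which is the product of a simply connected manifold and
a flat torus. Let $\pi:M'\to M$ be such a cover for $g_0$; its holonomy
group is connected. Choose a flat torus $T^k$ so that the dimension of
$X=M'\times T^k$ is a multiple of $8$. For any metric $g$ on $M$ put
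\begin{equation}\label{hat}
\gh=\pi^*g+g_{T^k}.
\end{equation}
A positive first eigenfunction of $-4\Delta_g+S_g$ pulls back to a
positive eigenfunction on $X$, so $\lambda(\gh)=\lambda(g)$.

By Lemma \ref{hol}, $(X,\gh_0)$ is spin with a nonzero parallel spinor.
The complex spinor bundle of $X$ is $\Sr\otimes\mathbb C$, so by taking
the real or imaginary part we get a real one. Proposition \ref{basic}
now gives, for all $g$ in a $C^1$ neighborhood of $g_0$,
\[
\lambda(g)\int_Xf_{\gh}^2\,dV_{\gh}
\le-2\int_X|\nabla\tau_{\gh}|^2\,dV_{\gh}.
\]
Hence $\lambda(g)\le0$. If $\lambda(g)=0$, then $\tau_{\gh}$ is parallel
and $g\in\Mp$ by Lemma \ref{hol}. Conversely, a metric in $\Mp$ is Ricci
flat and so has $\lambda=0$. The last assertion follows because
$S_g\ge0$ implies $\lambda(g)\ge0$. \qed

The statement about the Yamabe invariant follows by a standard conformal
change (cf.\ \cite[Theorem 2.1]{K}).

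\medskip
\Pfof{yamabe} Recall that $\mu(g)$ has the same sign as the first
eigenvalue of $-\frac{4(n-1)}{n-2}\Delta_g+S_g$. In particular it
vanishes on the conformal class of a scalar flat metric. So it suffices
to show that if $g_j\to g_0$ in $C^2$ and $\mu(g_j)\ge0$, then $g_j$ is
conformal to a metric in $\Mp$ for large $j$.

Let $\nu_j$ be the first eigenvalue for $g_j$, and $u_j>0$ the
eigenfunction with $\max u_j=1$. Testing with a constant gives
$0\le\nu_j\le\max S_{g_j}\to0$. Hence $\Delta_{g_j}u_j\to0$ uniformly.
By the $W^{2,p}$ estimate the $u_j$ are precompact in $C^1$. Any limit
is $g_0$-harmonic with maximum $1$, so $u_j\to1$ in $C^1$. The metrics
$u_j^{4/(n-2)}g_j$ therefore converge to $g_0$ in $C^1$. Their scalar
curvature is $\nu_ju_j^{-4/(n-2)}\ge0$, so they lie in $\Mp$ for large
$j$ by Theorem \ref{main}. \qed

\section{The infinitesimal stability}

We now let the perturbation in (\ref{ineq}) tend to zero. We use the
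following classical formulas, valid at any Ricci flat metric. First, by
\cite{L1},
\begin{equation}\label{comm}
\tr\Lic h=\nabla^*\nabla\tr h,\qquad
\delta\Lic h=\nabla^*\nabla\,\delta h .
\end{equation}
Second, if $\tr h=0$, $\delta h=0$ and $g_t=g_0+th$, then by
\cite[1.174 and 4.17]{Be}
\begin{gather}
\Ric_{g_t}=\frac t2\Lic h+O(t^2),\qquad S_{g_t}=t^2s+O(t^3),
\label{var1}\\
\frac{d}{dt}\int_MS_{g_t}\,dV_{g_t}
=-\int_M\Big\lp\Ric_{g_t}-\frac12S_{g_t}g_t,\,h\Big\rp_{g_t}dV_{g_t},
\label{var2}
\end{gather}
for some smooth function $s$.

\medskip
\Pfof{linear} Suppose that $\Lic h=\kappa h$ with $\kappa<0$ and
$h\ne0$. Since $\nabla^*\nabla\ge0$, (\ref{comm}) forces $\tr h=0$ and
$\delta h=0$. Inserting (\ref{var1}) in (\ref{var2}) and comparing the
coefficients of $t$, we get
\[
\int_Ms\,dV_{g_0}=-\frac\kappa4\int_M|h|^2\,dV_{g_0}>0 .
\]
On the other hand, with $X$ and $\gh_t$ as in (\ref{hat}), inequality
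(\ref{ineq}) gives $\int_XS_{\gh_t}f_{\gh_t}^2\,dV_{\gh_t}\le0$ for
small $t$. Divide by $t^2$ and let $t\to0$. As $f_{\gh_t}\to1$
uniformly, the pullback of $s$ has nonpositive integral over $X$. Thus
$\int_Ms\,dV_{g_0}\le0$, a contradiction. \qed

\section{The rigidity of special holonomy}

Proposition \ref{basic} produces a parallel spinor close to each given
one, and this lets us keep track of the holonomy. Each group $G$ in
Theorem \ref{rigid} is simply connected and so lifts to $Spin(n)$. It is
exactly the subgroup of $Spin(n)$ fixing all $G$-invariant vectors of
$\Sigma_n$. Indeed, $SU(m)$, $G_2$ and $Spin(7)$ are stabilizers of
single spinors \cite[IV.9 and IV.10]{LM}, and $Sp(m)$ is the stabilizer
in $SU(2m)$ of a symplectic form in $\Lambda^{0,2}\subset\Sigma_{4m}$.

\medskip
\Pfof{rigid} Let $I$ be the set of $t$ with $\Hol(g_t)\subset G$.
Parallel transport around a fixed loop is continuous in $t$, and $G$ and
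$O(n)$ are compact. So $I$ is closed.

To see that $I$ is open, let $t_0\in I$. Give $M$ the spin structure
defined by the $G$-structure of $g_{t_0}$. Let $X=M\times T^k$ have
dimension divisible by $8$, with the trivial spin structure on $T^k$,
and put $\gh_t=g_t+g_{T^k}$. The spin holonomy of $\gh_t$ is that of
$g_t$, acting on $\Sigma$ through $Spin(n)$. Let $v=(v_1,\dots,v_r)$ be
an orthonormal basis of the $G$-invariant vectors in $\Sigma$. Since
$\Sigma\otimes\mathbb C$ is a sum of copies of $\Sigma_n$, the
stabilizer of $v\in\Sigma^r$ in $Spin(n)$ is $G$.

Each $v_a$ extends to a $\gh_{t_0}$-parallel spinor. For $t$ near $t_0$,
Proposition \ref{basic} gives $\gh_t$-parallel spinors whose values at
the base point form a tuple $v(t)$, with $v(t)\to v$ as $t\to t_0$. The
spin holonomy of $g_t$ fixes $v(t)$. For an action of a compact Lie
group, the stabilizer of any point near $v$ is conjugate to a subgroup
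of the stabilizer of $v$ \cite[II.5]{Bre}. Hence $t\in I$ for $t$ near
$t_0$. This proves the first assertion.

Now suppose that $\Hol(g_0)=G$. As $G$ is connected and fixes no nonzero
tangent vector, $\pi_1(M)$ is finite by the structure theorem. In view
of the first assertion we may pass to the universal cover and assume
that $M$ is simply connected. Let $p(t)\geq 1$ be the dimension of the
space of complex parallel spinors of $g_t$. The dimension of the space
of real parallel spinors of $\gh_t$ is a fixed multiple of $p(t)$.
Applying Proposition \ref{basic} to an orthonormal basis of the latter
space at any $t_0$, we get $p(t)\ge p(t_0)$ for $t$ near $t_0$. The
reverse inequality holds near $t_0$ as well: the parallel spinors of
$g_{t_0}$ are the common fixed vectors of parallel transport around
finitely many loops, and the dimension of a kernel is upper
semicontinuous. Thus $p$ is constant.

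We finish by counting; this is the only place where the classification
of holonomy groups is used. By the theorems of de Rham, Berger--Simons
and Wang \cite{Be,Wa1}, a compact simply connected manifold with a
parallel spinor is a product of factors of dimension at least $4$, with
holonomy $SU(l)$, $Sp(l)$, $G_2$ or $Spin(7)$. These have $2$, $l+1$,
$1$ and $1$ independent parallel spinors respectively. Tensor products
of parallel spinors are parallel, so $p$ is at least the product of
these numbers over the factors of $(M,g_t)$.
\begin{enumerate}
\item If $G=G_2$, then $n=7$ allows only the single factor $G_2$.
\item If $G=Spin(7)$, then $n=8$ and $p=1$ allow only $Spin(7)$.
\item If $G=SU(m)$, all factors are K\"ahler, and $p=2$ allows only
$SU(m)$.
\item If $G=Sp(m)$, the factors have holonomy $Sp(l_i)$ with
$\sum l_i=m$, and $\prod(l_i+1)\le m+1$ allows only one factor.
\end{enumerate}
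In each case $\Hol(g_t)=G$. \qed

\section{Remarks on the method}

It is essential in Lemma \ref{key} that the spinors are real. Consider a
K\"ahler metric which is not Ricci flat on a Calabi--Yau $4$-fold. The
projection $A$ of the complex spinor bundle onto the line bundle
$K^{1/2}$ is parallel, and this line bundle has a unit section $\tau$.
A complex version of the lemma, with $f=1$ and $\e=0$, would make $\tau$
parallel, since the total scalar curvature vanishes. This is impossible.
The step that fails is $\nabla_i\tau\perp\tau$, because $\nabla_i\tau$
can have a component along $\sqrt{-1}\,\tau$.

The approach of \cite{DWW,AKWW} also describes the kernel of $\Lic$ and
shows that the premoduli space of metrics in $\Mp$ is smooth. We neither
use nor reprove these facts. Our argument starts from a parallel spinor,
so it says nothing about the stability of compact Ricci flat manifolds
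with holonomy $SO(n)$.

\end{document}
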